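\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}

\begin{document}

\title{On tensor invariants of the Clebsch system in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all rational tensor invariants, of every type, of the Clebsch system with distinct parameters. The polynomial invariants of type $(2,0)$ form a free module with nine explicit generators over the ring of first integrals. We also construct an infinite-dimensional family of invariant rational Poisson bivectors with polynomial Casimir functions, and give Darboux coordinates for them and for the bivectors found by Tsiganov.
\end{abstract}

\section{Introduction}

A structure-preserving integrator for a system $\dot x=X(x)$ is built around tensor fields $T$ that satisfy the invariance equation
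\begin{equation}\label{inv}
\mathcal L_XT=0\,.
\end{equation}
First integrals, symmetries, volume forms and Poisson bivectors are the usual examples \cite{koz}. To choose among such structures one would like a complete list of them. A polynomial substitution in (\ref{inv}) gives the solutions of one fixed degree, but does not show where the search may stop.

For the Clebsch system, Tsiganov \cite{ts} computed the invariants of type $(2,0)$ and degree at most three. He obtained four new Poisson bivectors, two rational and two cubic, and noted that Darboux coordinates for them were unknown. Similar computations for heavy tops appear in \cite{ts24}. The invariant $X\wedge E$ of a homogeneous system, where $E$ is the Euler field, is studied in \cite{ts26}. Bogoyavlenskij \cite{bog} classified smooth invariant Poisson structures near the Liouville tori of a nondegenerate system. That classification uses action-angle variables and does not decide which invariants are rational or polynomial.

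We solve (\ref{inv}) for the Clebsch system with no bound on the degree. The main results are as follows.
\begin{enumerate}
\item The rational tensor invariants of any type are the tensors annihilated by three explicit commuting nilpotent operators (Proposition \ref{p-all}).
\item The polynomial invariants of type $(2,0)$ are freely generated by nine tensors of degree at most four (Proposition \ref{p-free}). The solution spaces computed in \cite{ts} are the first three graded pieces of this module.
\item Every nonconstant polynomial solution of a certain linear system is the pair of Casimir functions of an invariant rational Poisson bivector of rank four. Such solutions exist in every degree (Propositions \ref{p-pi} and \ref{p-poly}).
\end{enumerate}
Darboux coordinates are given in Proposition \ref{p-darb}.

Several known ideas enter the proofs. We use K\"otter's Lax vector \cite{kot}, the zeros of an off-diagonal Lax entry as in \cite{skl}, and linearization on a Prym variety \cite{hai,avm}. The link between Poisson structures and derivatives of periods is due to Donagi and Markman \cite{dm}. Related brackets, and their connection with Whitham theory, are discussed in \cite{vn,kp}. The description of invariants by a commutative group comes from differential Galois theory, see \cite{cr}. Section 4 uses the theory of semi-Hamiltonian and Egorov systems of Tsarev and Pavlov \cite{tsar,pt}.

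\section{Linear and cubic tensor invariants}

We work over $\C$ and assume throughout that $a_1,a_2,a_3$ are \emph{pairwise distinct}. Let $\sigma_1,\sigma_2,\sigma_3$ be their elementary symmetric functions, and put
\[
A=\mathrm{diag}(a_1,a_2,a_3),\qquad A^\vee=\mathrm{diag}(a_2a_3,a_1a_3,a_1a_2).
\]
In the coordinates $x=(p,M)\in\C^6$ the Clebsch field and its symmetry are
\[
X=(AM\times p,\ AM\times M-A^\vee p\times p),\qquad Y=(M\times p,\ Ap\times p).
\]
They commute and have four independent integrals
\[
f_1=p^2,\quad f_2=(p,M),\quad 2f_3=(AM,M)-(A^\vee p,p),\quad 2f_4=M^2+(Ap,p).
\]
We treat all the flows
\[
Z=z_0Y+z_1X,\qquad z(\lambda)=z_0+z_1\lambda\not\equiv0,\qquad z_0,z_1\in\C,
\]
at once. They preserve the linear Poisson bivectors $P_1,P_2$ of \cite{ts}, whose brackets are
\[
\begin{array}{lll}
\{p_i,p_j\}_1=0,&\{p_i,M_j\}_1=\varepsilon_{ijk}p_k,&\{M_i,M_j\}_1=\varepsilon_{ijk}M_k,\\
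\{p_i,p_j\}_2=\varepsilon_{ijk}M_k,&\{p_i,M_j\}_2=-\varepsilon_{ijk}a_ip_k,&\{M_i,M_j\}_2=-\varepsilon_{ijk}a_kM_k .
\end{array}
\]
Our conventions are $(U\wedge V)^{ij}=U^iV^j-U^jV^i$ and $(Pd\varphi)^i=\sum_j P^{ij}\partial\varphi/\partial x_j$. We write $E=\sum x_i\partial/\partial x_i$, $\K=\C(x)$ and $\F=\C(f_1,\dots,f_4)$. The space $\C^4$ of values of the integrals is called the base.

\subsection{Scalar invariants}

\begin{prop}\label{p-crit}
The differentials $df_1,\dots,df_4$ are dependent exactly where $X\wedge Y=0$, and this set has codimension at least two. The field $\F$ is algebraically closed in $\K$, so the generic fibre of $f$ is irreducible.
\end{prop}
\begin{proof}
The $p$-block of $X\wedge Y$ is the vector $\det(AM,M,p)\,p$. The determinant is irreducible, because it is linear in $p$ with coprime coefficients. It vanishes at $M=0$, whereas the $M$-block does not. Hence the entries of $X\wedge Y$ are coprime.

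It follows that a polynomial bivector annihilating all $df_i$ is a polynomial multiple of $X\wedge Y$. In particular, the quartic bivector dual to $df_1\wedge\dots\wedge df_4$ is a nonzero constant multiple of $X\wedge Y$.

Let $g$ be a homogeneous polynomial with $Xg=Yg=0$. Then $dg=\sum c_i\,df_i$, where the $c_i$ are regular outside codimension two. So they are polynomial integrals of $X$ and $Y$ of lower degree. Induction and Euler's identity give $g\in\C[f]$.

Finally, an element of $\K$ algebraic over $\F$ becomes integral over $\C[f]$ after multiplication by a nonzero element of $\C[f]$. It is then a polynomial integral of $X$ and $Y$, and so lies in $\C[f]$.
\end{proof}

We collect the integrals into one function on the elliptic curve
\[
C:\quad y^2=\Phi(\lambda)=(\lambda-a_1)(\lambda-a_2)(\lambda-a_3).
\]
Let $w_k^2=\lambda-a_k$, $y=w_1w_2w_3$ and $\ell_k=w_kM_k+w_iw_jp_k$, where $\{i,j,k\}=\{1,2,3\}$. Then
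\[
Q=\ell_1^2+\ell_2^2+\ell_3^2=q(\lambda)+2f_2y,\qquad q=q_2\lambda^2+q_1\lambda+q_0,
\]
with $q_2=f_1$, $q_1=2f_4-\sigma_1f_1$ and $q_0=-2f_3$. We put $du=d\lambda/2y$ and $D=d/du$. A prime on a function of $\lambda$ denotes $d/d\lambda$.

\subsection{Cubic bivectors in closed form}

We say that a bivector $P$ has \emph{symbol} $v=(v_0,v_1)$ if $v_0,v_1$ are vector fields on the base and
\[
P\,d\varphi=v_0(\varphi)\,Y+v_1(\varphi)\,X\qquad\mbox{for all }\varphi=\varphi(f).
\]
The symbol determines $P$ up to a multiple of $X\wedge Y$. We write $\delta_v=v_0+\lambda v_1$, where the derivatives are taken at fixed $\lambda$.

Put $m=(AM,p)$ and introduce the linear vector fields
\[
V_1=(0,\ p),\qquad V_2=(M,\ (A-\sigma_1)p),\qquad V_3=(AM,\ -A^\vee p).
\]
Define
\begin{equation}\label{cubic}
\begin{array}{ll}
\hat P_3=V_2\wedge Y+2V_1\wedge X+2mP_1,\qquad&P_5=q_1P_2+2E\wedge X,\\[1mm]
\hat P_4=2Y\wedge V_3+V_2\wedge X+2mP_2,&P_6=-2f_4P_1-2E\wedge Y,
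\end{array}
\end{equation}
and $P_{3,4}=\hat P_{3,4}/f_2$. Apart from misprints, these are the bivectors listed entry by entry in \cite{ts}. Our proofs use only (\ref{cubic}).

With $\chi=\lambda^2-2\sigma_1\lambda+\sigma_2$, differentiation gives
\begin{align*}
V_1Q&=2f_2\lambda-2m+2q_2y,\qquad V_2Q=2f_2\chi+4m\lambda+2q_1y,\\
V_3Q&=2f_2(2\sigma_3-\sigma_2\lambda)+2m\lambda^2-2q_0y .
\end{align*}
The terms containing $m$ cancel in (\ref{cubic}), and we obtain the symbols
\begin{equation}\label{table}
\begin{array}{c|c|c}
&v_0Q&v_1Q\\ \hline
P_1&2\lambda&-2\\
P_2&-2\lambda^2&2\lambda\\
\hat P_3&-2f_2\chi-2q_1y&-4f_2\lambda-4q_2y\\
\hat P_4&4f_2(2\sigma_3-\sigma_2\lambda)-4q_0y&-2f_2\chi-2q_1y\\
Y\wedge E&2Q&0\\
X\wedge E&0&2Q
\end{array}
\end{equation}
Let $S$ be the $\F$-span of the first four symbols. Let $S_Z$ be the span of $S$ and the symbol of $Z\wedge E$. The first two rows span the kernel of $v\mapsto\delta_vQ$, and the next two give $-DQ$ and $\lambda DQ-4yQ$. Therefore
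\begin{equation}\label{S}
v\in S\iff\delta_vQ=s\,DQ-2Q\,Ds\quad\mbox{for some } s\in\F[\lambda],\ \deg s\le1 .
\end{equation}
Separating the parts even and odd in $y$, we can write this as
\begin{equation}\label{S2}
\delta_vq=2f_2(s\Phi'-4s'\Phi),\qquad\delta_vf_2=sq'-2s'q .
\end{equation}

\begin{prop}\label{p-cub}
The bivectors $\hat P_3,\hat P_4$ are invariant under $X$ and $Y$, and $Z\wedge E$ is invariant under $Z$. The six symbols (\ref{table}) are linearly independent at every point of the base outside a set of dimension at most two.
\end{prop}
\begin{proof}
The bivector $\mathcal L_Z\hat P_{3,4}$ is quartic and, by (\ref{table}), annihilates all $df_i$. Hence it is a constant multiple of $X\wedge Y$. The map $(p,M)\mapsto(-p,M)$ preserves $X,Y,P_1,P_2$ and changes the signs of $m$ and $V_k$. So it changes the sign of $\mathcal L_Z\hat P_{3,4}$, and the constant is zero. The invariance of $Z\wedge E$ follows from $[E,Z]=Z$, as in \cite{ts26}.

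A linear relation at a point $Q\ne0$ gives $s\,DQ-2Q\,Ds+tQ=0$, where $s,t$ are polynomials in $\lambda$ of degree at most one. If $s=0$, then $t=0$ and the relation is trivial. Otherwise $DQ/Q$ is regular on the affine curve wherever $s\neq0$. Then all finite zeros of $Q$ lie over a single value of $\lambda$. For each such value there are finitely many possible divisors, and the divisor determines $Q$ up to a factor. These $Q$ form a set of dimension at most two.
\end{proof}

\section{Tensor invariants of arbitrary degree}

\subsection{Coordinates on the base}

Put $\tau=4f_2^2$ and
\[
J=\Phi'q-2\Phi q'=-q_2\lambda^4+\cdots,\qquad R=\frac{q^2}{\Phi}-\tau,\qquad R'=-\frac{qJ}{\Phi^2}.
\]
The polynomial $J$ is linear in $q_0,q_1,q_2$ with coprime coefficients, so it is irreducible over $\F$. Its roots $\lambda_1,\dots,\lambda_4$ are therefore distinct, nonconstant and conjugate over $\F$. Set $r_j=R(\lambda_j)$.

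\begin{prop}\label{p-r}
The functions $r_1,\dots,r_4$ are local coordinates at a generic point of the base. A rational symbol $v$ belongs to $S$ if and only if
\begin{equation}\label{Sr}
v_0(r_j)+\lambda_jv_1(r_j)=0,\qquad j=1,\dots,4.
\end{equation}
\end{prop}
\begin{proof}
Since $R'(\lambda_j)=0$, we have $dr_j=(2q\,dq/\Phi-d\tau)|_{\lambda=\lambda_j}$. Suppose a vector $(\dot q,\dot\tau)$ is annihilated by all $dr_j$. Then $2q\dot q-\dot\tau\Phi=cJ$ for a constant $c$. At both roots of $q$ this gives $\dot\tau=2cq'$. The two values of $q'$ are opposite and nonzero, so $\dot\tau=c=0$ and $\dot q=0$.

For $v\in S$, equations (\ref{S2}) give $\delta_vR=4f_2sJ/\Phi$, which implies (\ref{Sr}). The converse holds because both spaces have dimension four.
\end{proof}
From now on $\partial_j=\partial/\partial r_j$. Since the $\lambda_j$ do not depend on $\tau$,
\begin{equation}\label{unit}
\partial_1+\dots+\partial_4=-\partial/\partial\tau,\qquad\sum_i\partial_i\lambda_j=0 .
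\end{equation}

\subsection{Abel map and periods}

For generic $f$ the curve $\Gamma:\ \mu^2=Q$ is a double cover of $C$ with four branch points, and has genus three. Let $\iota$ be the involution $\mu\mapsto-\mu$. The $\iota$-odd holomorphic differentials are spanned by $\lambda^adu/\mu$, $a=0,1$.

The function $\ell_+=\ell_1+\mathrm i\ell_2$ is defined on the unramified fourfold cover of $C$ with coordinates $w_k$. For generic $x$ it has four double poles at infinity and eight zeros. The zeros are simple by Bertini's theorem, since $w_1$ and $w_2$ have no common zero. Also $\ell_3\neq0$ at these zeros, since $\ell_3$ depends on different coordinates. Putting $\mu=\ell_3$ there, we get a divisor $\mathcal D(x)$ of degree eight on $\Gamma$. Define the multivalued functions
\begin{equation}\label{theta}
\theta_a(x)=\frac1{4\mathrm i}\sum_{\xi\in\mathcal D(x)}\int_{\xi_0}^{\xi}\frac{\lambda^adu}{\mu},\qquad a=0,1,
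\end{equation}
where $\xi_0$ is a fixed point of $\iota$. We claim that
\begin{equation}\label{lin}
X\theta_0=1,\qquad Y\theta_0=0,\qquad X\theta_1=0,\qquad Y\theta_1=-1 .
\end{equation}

By substitution, both flows have the form $\dot\ell=\ell\times\Omega$, with
\[
\Omega^Y_k=w_kp_k,\qquad\Omega^X_k=(a_i+a_j-\lambda)w_kp_k-w_iw_jM_k .
\]
Thus $\dot\ell_+=\mathrm i\ell_3\Omega_+-\mathrm i\Omega_3\ell_+$, where $\Omega_+=\Omega_1+\mathrm i\Omega_2$. A zero of $\ell_+$ moves with velocity $\dot u=-\mathrm i\ell_3\Omega_+/D\ell_+$. By the residue theorem,
\[
\dot\theta_a=\frac14\sum_{\lambda=\infty}\mathrm{Res}\ \frac{\lambda^a\Omega_+}{\ell_+}\,du .
\]
At each of the four points at infinity,
\[
\Omega^Y_+/\ell_+=\lambda/y+O(\lambda^{-1}),\qquad\Omega^X_+/\ell_+=-y/\lambda+O(\lambda^{-1}).
\]
So we need the residues of $\lambda^{a+1}d\lambda/2\Phi$ and $-\lambda^{a-1}d\lambda/2$. Since $\lambda$ has a double pole, they give (\ref{lin}).

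Continuation along a loop in a fibre adds to $\theta_a$ a period
\[
\pi_a^\gamma(f)=\frac1{4\mathrm i}\oint_\gamma\frac{\lambda^adu}{\mu},\qquad\gamma\in H_1(\Gamma,\mathbb Z).
\]
By (\ref{lin}), the rational map $x\mapsto[\mathcal D-\iota\mathcal D]$ from a generic fibre to the Prym variety of $\Gamma\to C$ is dominant. A dominant morphism of smooth varieties is surjective on $H_1(\,\cdot\,,\mathbb Q)$. Hence \emph{the classes $\gamma-\iota\gamma$ coming from loops in any nonempty Zariski open part of the fibre span the odd part of $H_1(\Gamma,\mathbb Q)$}.

The periods satisfy $E\pi^\gamma_a=-\pi^\gamma_a$. We also have
\begin{equation}\label{per}
v_0\pi_0^\gamma+v_1\pi_1^\gamma=-\frac1{8\mathrm i}\oint_\gamma\frac{\delta_vQ}{\mu^3}\,du,\qquad
\frac{s\,DQ-2Q\,Ds}{\mu^3}\,du=-2\,d\Bigl(\frac s\mu\Bigr).
\end{equation}
So each pair of periods solves the linear system
\begin{equation}\label{cons}
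v_0\pi_0+v_1\pi_1=0\ \mbox{ for all }v\in S,\qquad\mbox{equivalently}\qquad\partial_j\pi_1=\lambda_j\partial_j\pi_0 .
\end{equation}

\begin{prop}\label{p-key}
(a) Every rational first integral of $Z$ belongs to $\F$.

(b) Let $v$ be a rational symbol, let $\tilde v_0,\tilde v_1$ be rational lifts of its components to $\C^6$, and put $\zeta=\tilde v_0\theta_0+\tilde v_1\theta_1$. If $Z\zeta=Zg$ for some $g\in\K$, then $v\in S_Z$.
\end{prop}
\begin{proof}
Put $\vartheta=z_0\theta_0+z_1\theta_1$, so that $Z\vartheta=0$.

(a) By Proposition \ref{p-crit}, an integral outside $\F$ is nonconstant on a generic fibre. Its generic level curve maps nontrivially to the Prym variety, and $d\vartheta$ vanishes on it. A nonconstant map from a complete curve to an abelian variety is nonzero on $H_1$. Hence $z_0\pi_0^\gamma+z_1\pi_1^\gamma=0$ for some odd integral cycle $\gamma\ne0$.

There are only countably many cycles, so for one of them this equality holds on an open subset of the base. By (\ref{cons}), $z(\lambda_j)\partial_j\pi_0^\gamma=0$ for all $j$. Both periods are therefore constant, and they vanish by homogeneity. The period of $du$ over an odd cycle vanishes too. So all holomorphic periods of $\gamma$ are zero, which is impossible.

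(b) The fields $[X,\tilde v_a]$ and $[Y,\tilde v_a]$ are rational and tangent to the fibres. Thus $X\zeta,Y\zeta\in\K$ by (\ref{lin}). Choose a constant combination $Z^*$ of $X$ and $Y$ with $Z^*\vartheta=1$. Then $h=Z^*(\zeta-g)$ is a rational integral of $Z$, so $h\in\F$. The function $\zeta-g-h\vartheta$ is locally constant on the fibres, and its increment along every loop is zero:
\[
v_0\pi_0^\gamma+v_1\pi_1^\gamma-h\,(z_0\pi_0^\gamma+z_1\pi_1^\gamma)=0 .
\]
Let $\bar v$ be the sum of $v$ and the symbol of $hZ\wedge E$. The last equation reads $\bar v_0\pi_0^\gamma+\bar v_1\pi_1^\gamma=0$.

The odd differential $\delta_{\bar v}Q\,du/\mu^3$ is regular except for poles of order at most two at the fixed points of $\iota$. It has no residues there, because it is odd. By (\ref{per}) and the spanning property above, all its periods vanish. Its odd primitive has at most simple poles at those points, so it equals $-2s/\mu$ with $s$ a polynomial in $\lambda$ of degree at most one. This holds at a generic point of the base, so $\bar v\in S$ by (\ref{S}).
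\end{proof}

\subsection{Rational solutions of the invariance equation}

Take rational vector fields $e_1,\dots,e_4$ with $df_i(e_j)=\delta_{ij}$, and lift vector fields from the base by $\tilde v=\sum v(f_i)e_i$. For a pair $\nu=(\nu_0,\nu_1)$ of covectors on the base, define
\[
\langle\nu,v\rangle=\nu_0(v_0)+\nu_1(v_1),\qquad N_\nu e_i=\nu_{0i}X-\nu_{1i}Y,\qquad N_\nu X=N_\nu Y=0 .
\]
The operators $N_\nu$ extend to the tensor algebra as commuting derivations. They are nilpotent on tensors of each type.

We call the frame $X,Y,e_1,\dots,e_4$ \emph{adapted} if each of the six bivectors in (\ref{table}) equals $Y\wedge\tilde v_0+X\wedge\tilde v_1$, where $v$ is its symbol. In any frame this holds up to a multiple of $Y\wedge X$. The change $e_i\to e_i+N_\nu e_i$, with coefficients in $\K$, adds $\langle\nu,v\rangle\,Y\wedge X$ to this expression. So an adapted frame is found from six linear algebraic equations, which are independent by Proposition \ref{p-cub}. We fix such a frame.

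\begin{prop}\label{p-all}
A rational tensor field $T$ of any type satisfies $\mathcal L_ZT=0$ if and only if its components in the adapted frame belong to $\F$ and
\[
N_\nu T=0\qquad\mbox{for all }\nu\mbox{ in the three-dimensional space }S_Z^\perp .
\]
For invariance under both $X$ and $Y$, replace $S_Z^\perp$ by the four-dimensional space $S^\perp$.
\end{prop}
\begin{proof}
We have $[Z,e_i]=N_\omega e_i$ for some $\omega$ with coefficients in $\K$. The Lie derivative of $Y\wedge\tilde v_0+X\wedge\tilde v_1$ along $Z$ is $\langle\omega,v\rangle\,Y\wedge X$, and it vanishes for $v\in S_Z$. Thus $\omega=\sum_{\alpha=1}^3\varphi_\alpha\nu^\alpha$, where the $\nu^\alpha$ form an $\F$-basis of $S_Z^\perp$ and $\varphi_\alpha\in\K$. For the column $t$ of components of $T$, the invariance equation becomes
\begin{equation}\label{var}
Zt+\sum_\alpha\varphi_\alpha N_\alpha t=0,\qquad N_\alpha=N_{\nu^\alpha}.
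\end{equation}
This proves sufficiency.

By (\ref{lin}), $Z(\tilde v_0\theta_0+\tilde v_1\theta_1)=\langle\omega,v\rangle$ for every rational symbol $v$. Proposition \ref{p-key}(b) then shows that no nontrivial $\F$-linear combination of the $\varphi_\alpha$ has the form $Zg$ with $g\in\K$.

The operators $N_\alpha$ map solutions of (\ref{var}) to solutions. Suppose a rational solution is not annihilated by all of them. Applying a suitable product of the $N_\alpha$, we obtain a solution $t$ with all $N_\alpha N_\beta t=0$ and some $N_\alpha t\ne0$. Then $Z(N_\alpha t)=0$, so the columns $N_\alpha t$ have entries in $\F$. Some row of (\ref{var}) now expresses a nontrivial $\F$-linear combination of the $\varphi_\alpha$ as $Zg$, a contradiction. Hence all $N_\alpha t$ vanish. So $Zt=0$, and $t$ has entries in $\F$.

The last assertion follows from $S_X\cap S_Y=S$.
\end{proof}

These operators have a simple normal form over $\F(\lambda_1,\dots,\lambda_4)$. Since $Er_j=4r_j$, a symbol belongs to $S_Z$ exactly when
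\[
\frac{v_0(r_j)+\lambda_jv_1(r_j)}{z(\lambda_j)\,r_j}
\]
does not depend on $j$. Let $\xi_j$ be the lift of $z(\lambda_j)r_j\partial_j$, and put $X_j=X-\lambda_jY$. The operators of Proposition \ref{p-all} become
\begin{equation}\label{nf}
N\xi_j=c_jX_j,\qquad NX=NY=0,\qquad c_1+c_2+c_3+c_4=0 .
\end{equation}
For invariance under both flows, the condition on the sum is dropped.

\begin{prop}\label{p-two}
The rational invariants of $Z$ with two indices have the following bases over $\F$:
\[
\begin{array}{ll}
(2,0):&P_1,\ P_2,\ \hat P_3,\ \hat P_4,\ Z\wedge E,\ X\otimes X,\ X\otimes Y,\ Y\otimes X,\ Y\otimes Y;\\
(1,1):&\mathrm{Id},\ X\otimes df_i,\ Y\otimes df_i;\\
(0,2):&df_i\otimes df_j .
\end{array}
\]
In particular, there is no invariant rational metric or symplectic form on $\C^6$.
\end{prop}
\begin{proof}
Let $\mathfrak g$ be the span of $X$ and $Y$. We use (\ref{nf}) and the fact that any two of the $X_j$ form a basis of $\mathfrak g$. Note that $\sum c_it^iX_i=0$ for all admissible $c$ forces $t^iX_i$ to be independent of $i$, and so all $t^i$ vanish.

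In type $(2,0)$ this remark excludes the terms $\xi_i\otimes\xi_j$. Modulo $\mathfrak g\otimes\mathfrak g$, a symmetric invariant is then $\sum\alpha_j\cdot\xi_j$ with $\alpha_j\in\mathfrak g$, and the symmetric product $\alpha_j\cdot X_j$ is independent of $j$. A binary quadratic form with four distinct linear factors is zero, so $\alpha_j=0$. For a skew invariant, $\alpha_j\wedge X_j$ must be independent of $j$. This imposes three independent conditions on eight unknowns. The total dimension is $5+4=9$, and the listed tensors are independent by Proposition \ref{p-cub}.

An invariant $T$ of type $(1,1)$ commutes with every $N$, and so preserves their common kernel $\mathfrak g$. If $T\xi_j\equiv\sum t^i_j\xi_i$ modulo $\mathfrak g$, then $c_jTX_j=\sum_ic_it^i_jX_i$. Taking $c_j=0$ gives $t_j^i=0$ for $i\ne j$. Then $TX_j=t_j^jX_j$ for all four $j$, so the $t_j^j$ coincide.

For type $(0,2)$, invariance gives $T(\mathfrak g,\mathfrak g)=0$ and $c_iT(X_i,\xi_j)+c_jT(\xi_i,X_j)=0$. For $i\ne j$ both terms vanish separately. Hence $T$ vanishes whenever one of its arguments lies in $\mathfrak g$.
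\end{proof}

\subsection{Polynomial solutions of the invariance equation}

\begin{prop}\label{p-free}
Every polynomial solution of $\mathcal L_ZT=0$ of type $(2,0)$ has a unique representation
\begin{align*}
T={}&c_1P_1+c_2P_2+c_3\hat P_3+c_4\hat P_4+c_5\,Z\wedge E\\
&+c_6\,X\otimes X+c_7\,X\otimes Y+c_8\,Y\otimes X+c_9\,Y\otimes Y
\end{align*}
with $c_\alpha\in\C[f_1,\dots,f_4]$. It is invariant under both $X$ and $Y$ if and only if $c_5=0$. The dimensions of the spaces of homogeneous solutions are the coefficients of
\[
\frac{2t+3t^3+4t^4}{(1-t^2)^4}=2t+11t^3+4t^4+32t^5+16t^6+70t^7+\cdots
\]
\end{prop}
\begin{proof}
Proposition \ref{p-two} gives a unique representation $T=\sum c_\alpha T_\alpha$ with $c_\alpha\in\F$. Let $\Delta$ be the least common denominator of the $c_\alpha$, and suppose it has an irreducible factor $h$. Then $\sum(\Delta c_\alpha)T_\alpha=0$ on the hypersurface $h(f(x))=0$.

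By Proposition \ref{p-crit}, this hypersurface contains regular points of $f$. Their images fill a nonempty open subset of the three-dimensional variety $h=0$. By Proposition \ref{p-cub}, the nine tensors $T_\alpha$ are independent at each regular point whose image avoids a set of dimension two. Hence $h$ divides every $\Delta c_\alpha$, contrary to the choice of $\Delta$.

The statement about $c_5$ follows from $\mathcal L_X(Z\wedge E)=X\wedge Z$ and $\mathcal L_Y(Z\wedge E)=Y\wedge Z$. The series records the degrees of the nine generators.
\end{proof}
In degrees one, two and three we recover the dimensions $2$, $0$ and $11$ found in \cite{ts}.

\section{Invariant Poisson bivectors}

\subsection{Jacobi condition}

\begin{prop}\label{p-jac}
Let $P$ be a rational bivector invariant under $Z$. Let $v$ be its symbol, and let $c$ be the coefficient of $Z\wedge E$ in $P$. Then $P$ is Poisson if and only if
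\[
[v_0,v_1]=c\,(z_1v_0-z_0v_1).
\]
\end{prop}
\begin{proof}
We use the local coordinates $\theta_0,\theta_1,f_1,\dots,f_4$. For $\varphi=\varphi(f)$ the brackets are
\[
\{f_i,f_j\}=0,\qquad\{\theta_0,\varphi\}=v_1\varphi,\qquad\{\theta_1,\varphi\}=-v_0\varphi .
\]
Put $\kappa=\{\theta_0,\theta_1\}$. From $\mathcal L_XP=cX\wedge Z$, $\mathcal L_YP=cY\wedge Z$ and (\ref{lin}) we get $X\kappa=-cz_0$ and $Y\kappa=cz_1$. The only nontrivial Jacobi identities involve $\theta_0,\theta_1,\varphi$. They read $[v_0,v_1]\varphi=v_0(\varphi)\,Y\kappa+v_1(\varphi)\,X\kappa$.
\end{proof}
The same proof applies when the coefficients of $P$ are local holomorphic functions of $f$.

\subsection{Rational Poisson bivectors with polynomial Casimir functions}

The nonlinear condition $[v_0,v_1]=0$ can be solved by means of the linear system (\ref{cons}).

\begin{prop}\label{p-pi}
Let $\pi=(\pi_0,\pi_1)$ be a nonconstant polynomial solution of (\ref{cons}). There is a unique $\F$-linear combination $P_\pi$ of $P_1,P_2,\hat P_3,\hat P_4$ such that
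\begin{equation}\label{ppi}
P_\pi\,dr_j=\frac{X-\lambda_jY}{J'(\lambda_j)\,\partial_j\pi_0},\qquad j=1,\dots,4 .
\end{equation}
It is an invariant Poisson bivector of rank four with Casimir functions $\pi_0$ and $\pi_1$. Two solutions give the same symplectic foliation only if they agree up to a constant factor and additive constants.
\end{prop}
\begin{proof}
The functions $\partial_j\pi_0$ are conjugate over $\F$ and not all zero, so none of them is zero. The symbol prescribed by (\ref{ppi}) is unchanged by permutations of the roots, hence rational. It satisfies (\ref{Sr}), which gives existence and uniqueness. The fields $v_0,v_1$ are independent because the $\lambda_j$ are distinct, so the rank is four. Since $\sum_j\lambda_j^n/J'(\lambda_j)=0$ for $n=0,1,2$, we have $P_\pi d\pi_0=P_\pi d\pi_1=0$.

We turn to the Jacobi identity. Put $\eta_j=1/J'(\lambda_j)$. The residue theorem for $\lambda^n(2q\,dq-\Phi\,d\tau)/(\Phi J)$ gives, for $n=0,1,2$,
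\[
\sum_j\lambda_j^n\eta_j\,dr_j=d\psi_n,\qquad
\psi_n=-2\sum_{k=1}^3\frac{a_k^n\,q(a_k)}{\Phi'(a_k)^2}-2\delta_{n2}\,q_2 .
\]
Thus both $(\psi_0,\psi_1)$ and $(\psi_1,\psi_2)$ solve (\ref{cons}). This is the Egorov property in the form given in \cite{pt}.

Cross-differentiation of (\ref{cons}) shows that every solution satisfies
\begin{equation}\label{second}
\partial_i\partial_j\pi_0=G_{ij}\,\partial_j\pi_0+G_{ji}\,\partial_i\pi_0,\qquad
G_{ij}=\frac{\partial_i\lambda_j}{\lambda_i-\lambda_j},\quad i\ne j .
\end{equation}
Applying this to $\psi_0$ and $\psi_1$, we find $G_{ij}\eta_j=G_{ji}\eta_i$. Hence the functions $W_j=\partial_j\pi_0/\eta_j$ satisfy Tsarev's system
\begin{equation}\label{tsarev}
\partial_iW_j=G_{ij}(W_i-W_j),\qquad i\ne j .
\end{equation}
The symbol of $P_\pi$ is $v_1=\sum g_j\partial_j$, $v_0=-\sum\lambda_jg_j\partial_j$, with $g_j=1/W_j$. By (\ref{tsarev}) and (\ref{unit}),
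\[
[v_0,v_1]r_j=\sum_ig_i\bigl((\lambda_j-\lambda_i)\partial_ig_j+g_j\partial_i\lambda_j\bigr)=g_j^2\sum_i\partial_i\lambda_j=0 .
\]
So $P_\pi$ is Poisson by Proposition \ref{p-jac}.

Suppose $\pi^*$ gives the same foliation. Then $W_j^*/W_j$ and $\lambda_jW_j^*/W_j$ are both affine functions of $\lambda_j$, with coefficients independent of $j$. Since there are four distinct roots, $W_j^*=\alpha W_j$ for a single function $\alpha$. Equation (\ref{tsarev}) gives $d\alpha=0$, and so $d\pi^*=\alpha\,d\pi$.
\end{proof}

It remains to produce polynomial solutions. For $n\ge1$ put
\[
K_n(\lambda)=\sum_{0\le2k\le n}b_k\,q^{n-2k}(\tau\Phi)^k,\qquad b_0=1,\quad
b_{k+1}=-\frac{(n-2k)(n-2k-1)}{(k+1)(2n-4k-1)}\,b_k .
\]
Let $I$ be a nonzero linear functional on the polynomials in $\lambda$ of degree at most $2n+1$ such that
\begin{equation}\label{func}
I\bigl(4\Phi h'+(1-2n)\Phi'h\bigr)=0\qquad\mbox{whenever }\deg h\le2n-1 .
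\end{equation}
These are $2n$ conditions on $2n+2$ unknowns, so there are at least two independent choices of $I$. They can be taken real when the $a_k$ are real.

\begin{prop}\label{p-poly}
The pair $\pi_0=I(K_n)$, $\pi_1=I(\lambda K_n)$ is a homogeneous solution of (\ref{cons}) of degree $n$ in $f$. The functions $\pi_0,\pi_1,f_2$ are independent, so $P_\pi$ is not a combination of $P_1$ and $P_2$, even with variable coefficients.

For every nonconstant polynomial solution of (\ref{cons}), the fields $X$ and $Y$ are Hamiltonian with respect to $P_\pi$, with Hamiltonians in $\F$.
\end{prop}
\begin{proof}
The recursion for $b_k$ means that $F(t,\tau)=\sum b_kt^{n-2k}\tau^k$ satisfies
\[
F_{tt}+2tF_{t\tau}+3F_\tau=0 .
\]
Put $t=q\Phi^{-1/2}$, so that $K_n=\Phi^{n/2}F$. For $v\in S$ put $\beta=2f_2s\Phi^{-1/4}$. Equations (\ref{S2}) become
\[
\delta_vt=-4\Phi^{3/4}\beta',\qquad\delta_v\tau=4\Phi^{3/4}(\beta t'-2\beta't).
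\]
Therefore $\delta_vF=-4\Phi^{3/4}\bigl(\beta(F_t+2tF_\tau)\bigr)'$. Here $\beta(F_t+2tF_\tau)=\Phi^{(1-2n)/4}h$ for a polynomial $h$ of degree at most $2n-1$. It follows that
\[
\delta_vK_n=-\bigl(4\Phi h'+(1-2n)\Phi'h\bigr),\qquad v_0\pi_0+v_1\pi_1=I(\delta_vK_n)=0 .
\]

Suppose $\pi_0,\pi_1,f_2$ are dependent. Differentiate $\pi$ at $f_2=0$, $q=(\lambda-c)^2$ in the directions $\dot q=\lambda-c$ and $\dot q=(\lambda-c)^2$. The resulting determinant vanishes. For $e(c)=I((\lambda-c)^{2n+1})$ this means $(2n+1)e\,e_{cc}=2n\,e_c^2$, so $e$ is the $(2n+1)$-th power of an affine function. Then $I$ is proportional either to evaluation at a point or to the coefficient of $\lambda^{2n+1}$. In the first case (\ref{func}) with $h=1,\lambda$ gives a double root of $\Phi$. In the second case (\ref{func}) fails for $h=\lambda^{2n-1}$. This proves independence. Thus $f_2$, which is a Casimir function of $P_1$ and $P_2$, is not one of $P_\pi$.

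For the Hamiltonians, let $\rho$ be one of the solutions with $n=2$, where $K_2=q^2-\frac23\tau\Phi$. The polynomials $\Phi$ and $\lambda\Phi$ are independent modulo those in (\ref{func}). Indeed, $4\Phi h'-3\Phi'h=s\Phi$ forces $h=c\Phi$ and $s=c\Phi'$, so $c=0$ if $\deg s\le1$. Hence the constants $\partial_\tau\rho_0$ and $\partial_\tau\rho_1$ can be prescribed arbitrarily.

The rational form $\sum_jW_j\,\partial_j\rho_0\,dr_j$ is closed by (\ref{second}) and (\ref{tsarev}). It is a sum of closed homogeneous forms of positive degree, one for each nonconstant homogeneous component of $\pi$. By Euler's identity it equals $dH$ with $H\in\F$. Finally,
\[
P_\pi dH=\sum_j\partial_j\rho_0\,(X-\lambda_jY)=-(\partial_\tau\rho_0)\,X+(\partial_\tau\rho_1)\,Y .\qedhere
\]
\end{proof}

For example, $\pi=(\psi_0,\psi_1)$ gives $v_1=-\partial/\partial\tau$. By (\ref{table}),
\[
P_\pi=\frac{P_3+2P_2}{16f_1},\qquad\mbox{with Casimir functions}\quad 6f_4-\sigma_1f_1,\quad 6f_3+\sigma_2f_1 .
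\]

\subsection{Symplectic leaves}

Formula (\ref{ppi}) also defines a Poisson bivector for any local holomorphic solution of (\ref{cons}) with all $\partial_j\pi_0\ne0$. These bivectors account for all generic leaves.

\begin{prop}
Let $P$ be a rational Poisson bivector that is invariant under $X$ and $Y$ and is not a multiple of $X\wedge Y$. Then $P$ has rank four. Near a generic point $f^0$ of the base there is a holomorphic solution $\pi$ of (\ref{cons}) such that the equations $\pi=\pi(f^0)$ locally define a symplectic leaf of $P$. On this leaf $P-P_\pi$ is a multiple of $X\wedge Y$.
\end{prop}
\begin{proof}
The functions $g_j=v_1(r_j)$ are conjugate and not all zero. So none is zero, and the rank is four. Following Tsarev \cite{tsar}, we solve (\ref{tsarev}) with the data $W_j=1/g_j$ on the integral curve of $v_1$ through $f^0$.

First we check compatibility. Since $G_{ij}=\frac12\partial_i\ln\eta_j$, we have $\partial_kG_{ij}=\partial_iG_{kj}$ for distinct $i,j,k$. So the two expressions for $\partial_i\partial_kW_j$ differ by $W_i-W_k$ times a factor independent of $W$. This factor is zero, because $W_j=\lambda_j$ is a solution.

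A separate change of each coordinate $r_j$ preserves the form of (\ref{tsarev}) and makes the curve the diagonal through the origin. Integrate the equations for $W_j$ along the segment from $(r_j,r_j,r_j,r_j)$ to $r$. On a polydisc of small radius $\epsilon$ these integral equations define a contraction, so they have a holomorphic solution.

Let $B_{ij}$ be the difference of the two sides of (\ref{tsarev}) for this solution. On a slice $r_j=\mathrm{const}$ the form $\sum_{i\ne j}B_{ij}dr_i$ vanishes along the segments. By compatibility, its differential is a linear combination of the $B_{kl}$ with holomorphic coefficients. The Poincar\'e homotopy formula gives $\max|B|\le O(\epsilon)\max|B|$, so $B=0$.

Now define $\pi$ by the closed forms $d\pi_a=\sum_j\lambda_j^aW_j\eta_j\,dr_j$. For both $P$ and $P_\pi$, the joint orbit $r(t_0,t_1)$ of the commuting fields $v_0,v_1$ through $f^0$ satisfies the system of hydrodynamic type
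\[
\frac{\partial r_j}{\partial t_0}+\lambda_j(r)\,\frac{\partial r_j}{\partial t_1}=0 .
\]
The data at $t_0=0$ are the same. By the Cauchy--Kovalevskaya theorem the parametrized orbits coincide, and hence so do the symbols along them.
\end{proof}

\subsection{Darboux coordinates}

By (\ref{table}), the equations
\begin{equation}\label{ham}
P\,dH_0=X,\qquad P\,dH_1=-Y
\end{equation}
have the following solutions for $P_3$ and $P_4$:
\[
\begin{array}{lll}
P_3:&H_0=-\dfrac{2f_4+\sigma_1f_1}4,\quad&H_1=\dfrac{f_1}2;\\[3mm]
P_4:&H_0=-\dfrac{f_1}2,&H_1=\dfrac{2f_4+\sigma_1f_1}{4\sigma_2}\quad\mbox{or}\quad H_1=\dfrac{2f_3+\sigma_2f_1}{8\sigma_3}.
\end{array}
\]
At least one of $\sigma_2,\sigma_3$ is nonzero, since the $a_k$ are distinct. For $P_\pi$ with polynomial $\pi$, solutions of (\ref{ham}) are given by Proposition \ref{p-poly}.

\begin{prop}\label{p-darb}
(a) For $P_3$, $P_4$ and each such $P_\pi$, the functions $\theta_0,\theta_1,H_0,H_1$ are local Darboux coordinates on the generic symplectic leaves.

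(b) The bivector $P_5$ is the pull-back of $P_2$ under $x\mapsto x/q_1$. The bivector $P_6$ is the pull-back of $P_1$ under $x\mapsto-x/(2f_4)$. These birational involutions therefore carry the known Darboux coordinates of $P_2$ and $P_1$ to Darboux coordinates of $P_5$ and $P_6$.
\end{prop}
\begin{proof}
(a) Equations (\ref{lin}) and (\ref{ham}) give $\{\theta_a,H_b\}=\delta_{ab}$ and $\{H_0,H_1\}=0$. Adding periods to the $\theta_a$ changes $\kappa=\{\theta_0,\theta_1\}$ by $v_0\pi_0^\gamma+v_1\pi_1^\gamma=0$. So $\kappa$ is single-valued. Since $X\kappa=Y\kappa=0$, it is constant on each generic fibre.

The map $x\mapsto-x$ preserves the fibres and replaces $\mathcal D$ by $\iota\mathcal D$. Hence it changes the signs of the $\theta_a$, up to periods. The entries of $P$ are odd functions, so $\kappa(-x)=-\kappa(x)$. Thus $\kappa=0$.

(b) For a quadratic form $h$, the differential of $x\mapsto x/h$ has inverse $h\,\mathrm{Id}-E\otimes dh$. The pull-back of a linear bivector $P$ is therefore $hP+E\wedge P\,dh$. It remains to use $P_2dq_1=2X$, $P_1df_4=Y$ and (\ref{cubic}).
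\end{proof}

\section{Conclusion}

For distinct $a_1,a_2,a_3$, the invariance equation for rational tensors of any type reduces to linear algebra with the operators (\ref{nf}). In type $(2,0)$ no new polynomial generator appears above degree four. The Jacobi condition nevertheless has an infinite-dimensional family of rational solutions outside the span of the two linear bivectors. Each member of this family makes the Clebsch flow Hamiltonian, and all of them share the angle variables (\ref{theta}).

Some questions remain open. We have not treated coinciding parameters $a_k$. Proposition \ref{p-jac} is a criterion for an element of the module in Proposition \ref{p-free} to be Poisson, but we have not listed all its polynomial solutions. The coordinates in Proposition \ref{p-darb}(a) involve abelian integrals, and algebraic ones would be more convenient for numerical integration.

\end{document}
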